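\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\fr}{\mathsf{r}}
\newcommand{\fa}{\mathsf{a}}

\begin{document}

\title{On the limit laws at explosion of continuous-state nonlinear branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
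\maketitle

\begin{abstract}
We consider an explosive process obtained by a Lamperti type time change from an arbitrary spectrally positive L\'evy process and an arbitrary nondecreasing rate function. We find all the limit laws on $(0,\infty)$ of its value at time $t$ before explosion, divided by a deterministic function of $t$, and we give a necessary and sufficient condition for convergence to each nondegenerate one. Such convergence forces the branching mechanism to vary regularly and the rate function to vary regularly or rapidly. The limits form a two-parameter family. It contains the Urbanik semigroup, which appears in a critical regime where the speed of explosion had been thought to be deterministic.
\end{abstract}

\section{Introduction}

Lamperti's representation describes a continuous-state branching process as a L\'evy process $\xi$ without negative jumps, run at a speed equal to its current position. If the speed at position $x$ is $R(x)$ instead, one obtains a continuous-state nonlinear branching process $X$ with rate function $R$. Power functions $R$ are treated in \cite{Li19}, general ones in \cite{FLZ21}, and a wider class of models in \cite{LYZ19}. The branching property is lost, and so are the explicit Laplace transforms on which the classical theory rests.

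Much of the work on these processes concerns the boundary at infinity. The explosion time $T_\infty^+$ is a perpetual integral of $\xi$, and criteria for its finiteness can be found in \cite{EM05}, \cite{DK16} and \cite{KS20}. For entrance from infinity we refer to \cite{FLZ21} and \cite{BDS24}.

The question of how $X$ explodes is raised in \cite{LZ21}. It is shown there that $X(T_\infty^+-t)$ is equivalent in probability to a deterministic function as $t\to0+$, provided that $\xi$ has finite mean and $R$ is regular enough. The cases of infinite mean and of irregular rate functions are left open. \cite{LFZ24} allow infinite mean under the assumption that the branching mechanism and $R$ vary regularly, with indices $\alpha$ and $\beta$, and obtain a random limit when $0<\alpha<1$ and $\beta>\alpha$. For Markov branching processes on the integers see \cite{Sag95}, and also \cite{HJP26}, where a gamma limit and a limit process are obtained under regular variation with index in $(0,1)$. To our knowledge, only sufficient conditions have been available. It was not known which laws can occur, nor whether any regularity is needed.

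In this paper we answer both questions for every spectrally positive $\xi$ and every nondecreasing $R$. We show that $X(T_\infty^+-t)/a(t)$ has a nondegenerate limit law for some function $a$ if and only if two explicit conditions hold. The function $a$ is then given by the equation $\dot x=A(x)R(x)$, where $A$ is the truncated mean of $\xi$, and the limit belongs to a family indexed by $\alpha\in(0,1]$ and $c\in[0,\infty)$. The laws of \cite{LFZ24} fill the interior of this parameter set. The edge $c=0$ carries the generalized arcsine laws. The edge $\alpha=1$ carries the laws with Mellin transform $\Gamma(1+s)^c$, up to scale, and the corner $(1,0)$ corresponds to a deterministic speed. The classification also corrects the case $\alpha=\beta$ of \cite{LFZ24}; see Remark \ref{rmk:LFZ}.

As in \cite{LZ21}, we study the time that remains after the first passage over a high level. On the edge $\alpha=1$ the rescaled L\'evy process converges to a straight line. The randomness of the limit then comes from jumps spread over an unbounded number of scales, and we capture it with an exponential martingale.

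The main difficulty is the converse. We are given only one-dimensional distributions, and an irregularity of $\xi$ might be compensated by an irregularity of $R$. We first show that each subsequential scaling limit satisfies an exact identity which links the limit law to the overshoots of a subordinator. Tilting the limit law by a high power turns this identity into a functional equation that separates $\xi$ from $R$. One exceptional case, that of a linear rate, is settled with Deny's theorem on convolution equations. Bounded limit laws need a separate argument, which reduces them to the Dynkin--Lamperti theorem.

Section \ref{sec:pre} defines the processes and states three preliminary lemmas. The main results are in Section \ref{sec:main}, and Section \ref{sec:proofs} contains all the proofs.

\section{L\'evy processes and continuous-state nonlinear branching processes}\label{sec:pre}

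Let $\xi$ be a L\'evy process without negative jumps, possibly a subordinator. Write $\bP_x$ for its law when it starts from $x$, and
\[
\psi(s):=\log\bE_0e^{-s\xi_1}=\frac{\sigma^2}{2}s^2-\mu s+\int_{(0,\infty)}\big(e^{-sz}-1+sz\one(z<1)\big)\Pi(dz).
\]
We assume that $\gamma:=\bE_0\xi_1\in(0,\infty]$, so that $\xi$ drifts to $\infty$. Let $\tau_x^+$ and $\tau_x^-$ be its first passage times above and below $x$. The letter $C$ denotes positive finite constants, and $\be$ is a standard exponential variable independent of everything else.

Fix $z_0\ge1$ with $\mu_0:=\mu+\int_{[1,z_0]}z\,\Pi(dz)>0$. Let $\Pi_0$ be the restriction of $\Pi$ to $(z_0,\infty)$, let $\bar\Pi_0(x):=\Pi_0(x,\infty)$, and put
\[
A(x):=\mu_0+\int(z\wedge x)\,\Pi_0(dz),\qquad b(x):=\frac{x}{A(x)},\qquad \hat A(x):=\bE A(x\be).
\]
The \emph{truncated mean} $A$ is concave and increases to $\gamma$, and $b$ is nondecreasing. For large $x$, $A(x)$ does not depend on $z_0$. The subordinator
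\[
S_u:=\xi_0+\mu_0u+\sum_{s\le u}\Delta\xi_s\one(\Delta\xi_s>z_0)
\]
has Laplace exponent $\kappa(s)=s\hat A(1/s)$. Since $\xi-S$ is centered and has bounded jumps,
\begin{equation}\label{eq:xiS}
\xi_u-S_u=o(S_u^{2/3})\quad\text{a.s. as }u\to\infty .
\end{equation}

Let $\cA$ be the set of locally uniform limits $A_*$ on $(0,\infty)$ of $A(x_n\,\cdot)/A(x_n)$, as $x_n\to\infty$. By concavity, every sequence has a subsequence along which such a limit exists. The set $\cA$ is compact and is invariant under the rescalings $A_*\mapsto A_*(y\,\cdot)/A_*(y)$.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item The mean time that $S$ spends in an interval of length $x$ is at most $Cb(x)$. For large $x$ and all $y,u,L\ge0$ we have $\bP_y(\xi_{ub(x)}\le Lx)\le e^{L-u/C}$. For $\eps>0$,
\begin{equation}\label{eq:stay}
\lim_{\delta\to0}\limsup_{x\to\infty}\bP_0\Big(\sup_{u\le\delta b(x)}|\xi_u|>\eps x\Big)=0,
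\end{equation}
and this remains true if some jumps of $S$ are deleted.
\item If $A(x_n\,\cdot)/A(x_n)\to A_*$ and $A_*(y)=o(y)$ at $\infty$, then $\xi(b(x_n)\,\cdot)/x_n$ and $S(b(x_n)\,\cdot)/x_n$ converge in law in the Skorokhod space to a subordinator $S^*$. It has drift $A_*(0+)$ and Laplace exponent $\kappa_*(s)=s\hat A_*(1/s)$, where $\hat A_*(y):=\bE A_*(y\be)$. In particular $S^*_u=u$ if $A_*\equiv1$.
\end{enumerate}
\end{lem}

Throughout the paper $R$ is a positive \emph{nondecreasing} function on $(0,\infty)$, and $\omega:=1/R$. Put $\eta(u):=\int_0^u\omega(\xi_s)ds$. The nonlinear branching process is $X(t):=\xi(\eta^{-1}(t))$ for $t<\eta(\tau_0^-)$, and $T_\infty^+=\eta(\infty)$ on $\{\tau_0^-=\infty\}$.

By \cite{EM05}, for a bounded positive function $f$ that decreases to $0$, the integral $\int_0^\infty f(\xi_u)du$ is a.s. finite if $\int^\infty f\,db<\infty$ and a.s. infinite otherwise. Thus $X$ can explode if and only if
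\[
\bH_0:\qquad\int^\infty\frac{db(y)}{R(y)}<\infty,
\]
and then $\{T_\infty^+<\infty\}=\{\tau_0^-=\infty\}$ a.s. We always assume $\bH_0$. Define
\[
v(x):=\frac{x}{A(x)R(x)},\qquad v^*(x):=\sup_{y\ge x}v(y),\qquad
\varphi(x):=\int_x^\infty\frac{dy}{A(y)R(y)} .
\]
Roughly, $v(x)$ is the time that $X$ needs to double when it starts from $x$. If $\liminf_{x\to\infty} b(Lx)/b(x)>1$ for some $L$, then for nonincreasing $f$ the integrals $\int^\infty f\,db$ and $\int^\infty f(y)dy/A(y)$ both converge or diverge with $\sum_jf(L^j)b(L^j)$. In that case $\varphi$ is finite. Whenever $\varphi$ is finite we have $v(x)\le2\varphi(x/2)\to0$, and Lemma \ref{lem:basic}(i) gives, for $y\ge0$ and large $x$,
\begin{equation}\label{eq:tail}
\bE_y\int_0^\infty\omega(\xi_u)\one(\xi_u>x)\,du\le C\sum_{j\ge0}v(2^jx)\le C\big(v(x)+\varphi(x)\big).
\end{equation}

Fix a starting point $x_0>0$ and write $\bP=\bP_{x_0}$. In the proofs we use the \emph{free process}, for which $R$ is replaced by $R(\cdot\vee1)$ on $\mathbb R$ and there is no absorption at $0$. It is again denoted by $X$, and its explosion time is $\zeta:=\eta(\infty)$. Note that $\zeta$ is stochastically nonincreasing in the starting point.

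\begin{lem}\label{lem:free}
\begin{enumerate}[(i)]
\item The total variation distance between the law of $X(T_\infty^+-t)$ given explosion and the law of $X(\zeta-t)$ for the free process tends to $0$ as $t\to0+$.
\item If $\gamma=\infty$, then $\zeta$ has no atom under any $\bP_y$.
\end{enumerate}
\end{lem}

Define the remaining time after passage over $x$, and the running maximum before explosion, by
\[
J(x):=\int_{\tau_x^+}^\infty\omega(\xi_u)\,du,\qquad Z(t):=\sup\{X(s):s\le(\zeta-t)^+\}.
\]
By \eqref{eq:xiS}, $Z(t)/X(\zeta-t)\to1$ a.s., so it is enough to study $Z$. Clearly
\begin{equation}\label{eq:JZ}
\{J(x)>t\}\subset\{Z(t)>x\}\subset\{J(x)\ge t\}\qquad\text{for }x\ge x_0.
\end{equation}
We also use the identity behind the time reversal of \cite{Nag64}, which is immediate from the Markov property: for $\theta,\chi\ge0$,
\begin{equation}\label{eq:rev}
\int_0^\infty\theta(t)\,\bE\big[\chi(X(\zeta-t));t<\zeta\big]dt
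=\bE\int_0^\infty\chi(\xi_u)\,\omega(\xi_u)\,\bE_{\xi_u}\theta(\zeta)\,du .
\end{equation}

The last lemma describes the fluctuations of $J$ when $A$ varies slowly. For $x\le y\le\infty$ let
\[
D(x,y):=\int_0^\infty\omega(S_u)\one(x<S_u\le y)\,du-\varphi(x)+\varphi(y).
\]
If $\gamma=\infty$, define $x^{(r)}$ by $A(x^{(r)})=e^rA(x)$. With $\gamma_E$ denoting Euler's constant, put
\[
H(s):=\sum_{j\ge1}\frac{s}{j(j+s)}=\gamma_E+\frac{\Gamma'(1+s)}{\Gamma(1+s)},\qquad\Psi(k):=ikH(ik).
\]

\begin{lem}\label{lem:noise}
Suppose that $A$ varies slowly.
\begin{enumerate}[(i)]
\item For $\eps>0$, $\big(J(x)-\varphi(x)-D(x,\infty)\big)/v^*(xe^{-\eps})\to0$ in probability as $x\to\infty$.
\item $\bE|D(x,y)|\le Cv^*(x)$ if $x$ is large and $A(y)\le2A(x)$.
\item Let $x_n\to\infty$, $x_n\le y_n\le\infty$, $\log(A(y_n)/A(x_n))\to r<\infty$ and $v^*(x_n)\le Cv_n$. For $k\in\mathbb R$ there are numbers $\Psi_n(k)$ such that
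\[
\bE e^{ikD(x_n,y_n)/v_n}=e^{\Psi_n(k)}+o(1),\qquad\limsup_n|\Psi_n(k)|\le C_k\,r .
\]
\item If in (iii) we have $r>0$ and $v\ge v_n/C$ on $[x_n,y_n]$, then $\limsup_n\operatorname{Re}\Psi_n(k)<0$ for $k\ne0$.
\item If in (iii) $v$ varies slowly, $v\sim v^*$ and $v(x_n^{(s)})/v_n\to\lambda(s)$ for all $s\ge0$, then $\Psi_n(k)\to\int_0^r\Psi(k\lambda(s))\,ds$.
\end{enumerate}
\end{lem}

\section{Main results}\label{sec:main}

We say that $X$ is \emph{attracted} to a random variable $Y$ with values in $(0,\infty)$ if there is a positive function $a$ such that, given explosion,
\[
X(T_\infty^+-t)/a(t)\Longrightarrow Y\quad\text{as }t\to0+ .
\]
Nothing else is assumed about $a$. For $\alpha\in(0,1]$ and $c\in[0,\infty)$ consider the conditions
\begin{align*}
\bH_1(\alpha):&\quad A\text{ varies regularly at $\infty$ with index }1-\alpha,\\
\bH_2(c):&\quad \frac1{v(x)}\int_x^\infty v(y)\,\frac{dA(y)}{A(y)}\longrightarrow c\quad\text{as }x\to\infty .
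\end{align*}
Define the law of $Y_{\alpha,c}$ as follows.
\begin{itemize}
\item If $\alpha<1$ and $c>0$, put $\rho:=(1-\alpha)/c$. The law is determined by the moments
\begin{equation}\label{eq:mom}
\bE Y_{\alpha,c}^{n\rho}=\prod_{j=0}^{n-1}\frac{\Gamma(1+j\rho)}{\Gamma(2-\alpha)\Gamma(\alpha+j\rho)},\qquad n\ge1 .
\end{equation}
\item If $\alpha<1$, then $Y_{\alpha,0}$ has the Beta$(\alpha,1-\alpha)$ law.
\item If $\alpha=1$, then $\bE Y_{1,c}^{s}=\big(e^{\gamma_Es}\,\Gamma(1+s)\big)^c$ for $\operatorname{Re}s>-1$.
\end{itemize}
The only degenerate member of the family is $Y_{1,0}=1$.

\begin{thm}\label{thm:1}
Suppose that $\gamma\in(0,\infty]$, that $R$ is nondecreasing and that $\bH_0$ holds. The following are equivalent.
\begin{enumerate}[(A)]
\item $X$ is attracted to a nonconstant random variable.
\item $\bH_1(\alpha)$ and $\bH_2(c)$ hold for some $\alpha\in(0,1]$ and $c\in[0,\infty)$ with $(\alpha,c)\ne(1,0)$.
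\end{enumerate}
In this case $\gamma=\infty$ and, given explosion,
\begin{equation}\label{eq:limit}
\frac{X(T_\infty^+-t)}{\varphi^{-1}(t)}\Longrightarrow Y_{\alpha,c}\quad\text{as }t\to0+ .
\end{equation}
Consequently, every variable to which such a process is attracted is distributed as a multiple of some $Y_{\alpha,c}$.
\end{thm}

\begin{rmk}\label{rmk:cond}
By Karamata's Tauberian theorem, $\bH_1(\alpha)$ says that $-\psi$ varies regularly at $0$ with index $\alpha$. If $\bH_2(c)$ holds with $c>0$, the integral in it tends to $0$ while its logarithmic differential is equivalent to $-dA/(cA)$, so $\gamma=\infty$. By Karamata's theorem and its converse \citep[Theorems 1.5.11 and 1.6.1]{BGT87}, $\bH_2(c)$ then says that $v\circ A^{-1}$ varies regularly with index $-1/c$.

Suppose now that $\bH_1(\alpha)$ holds with $\alpha<1$. Then $\bH_2(c)$ with $c>0$ means that $R$ varies regularly with index $\beta=\alpha+(1-\alpha)/c$. The condition $\bH_2(0)$ means that $R$ varies rapidly, that is, $R(yx)/R(x)\to\infty$ for all $y>1$. Indeed, the integral in $\bH_2$ is at least $y^{-1}v(yx)\log(A(yx)/A(x))$ and at most $\varphi(x)$, and $\varphi=o(v)$ under rapid variation.
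\end{rmk}

\begin{rmk}
For $\alpha<1$ and $c>0$, the convergence \eqref{eq:limit} is due to \cite{LFZ24}, who do not need $R$ to be monotone. The limit is a power of a homogeneous functional of a stable subordinator; see \cite{LS19} for such functionals. The laws of $Y_{1,c}$ form, up to scale, the product convolution semigroup of \cite{Urb92}; see also \cite{BL15}. All of them occur. If $\Pi(dz)=z^{-2}(\log z)^{p-1}dz$ and $R(x)=x(\log x)^{p'}$ near $\infty$, with $p>0$ and $p+p'>1$, then $\alpha=1$ and $c=p/(p+p')$.
\end{rmk}

The second theorem concerns deterministic speeds when the mean is infinite.

\begin{thm}\label{thm:2}
Suppose that $\gamma=\infty$, that $R$ is nondecreasing and that $\bH_0$ holds.
\begin{enumerate}[(a)]
\item If $X$ is attracted to a constant, then $\bH_1(1)$ holds.
\item Suppose that $v^*=O(v)$, as is the case when $R(x)/x$ is nondecreasing. Then $X$ is attracted to a constant if and only if $\bH_1(1)$ and $\bH_2(0)$ hold. In this case $X(T_\infty^+-t)/\varphi^{-1}(t)\to1$ in probability, given explosion.
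\item There is no function $a$ such that $X(T_\infty^+-t)/a(t)$ converges a.s., given explosion, to a positive finite limit.
\end{enumerate}
\end{thm}

For the polynomial branching processes of \cite{Li19} the two theorems give a complete answer.

\begin{cor}\label{cor:poly}
Let $R(x)=x^\beta$ and $\gamma=\infty$, and assume $\bH_0$. Then $X$ is attracted to some variable if and only if $-\psi$ varies regularly at $0$ with an index $\alpha\in(0,1]$, and either $\alpha<\beta$ or $\alpha=\beta=1$. The limit in \eqref{eq:limit} has $c=(1-\alpha)/(\beta-\alpha)$ in the first case and $c=1$ in the second.
\end{cor}

\begin{rmk}\label{rmk:LFZ}
Theorem 1.2(2) in the arXiv version of \cite{LFZ24} states that $X$ is attracted to a constant whenever $-\psi$ and $R$ vary regularly with the same index $\alpha>0$. Our results disagree with this. For $\alpha<1$ no limit exists, and for $\alpha=1$ the limit can be random.

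The second point can be checked directly. Let $R(x)=x$ and let $\xi$ be a subordinator. Then $\bP_y(T_\infty^+>t)=e^{-yu_t}$, where $u_t'=-\psi(u_t)$ and $u_{0+}=0$, and \eqref{eq:rev} gives
\[
\bE\big[e^{-sX(T_\infty^+-t)};t<T_\infty^+\big]=e^{-x_0(s+u_t)}\frac{\psi(u_t)}{\psi(s+u_t)} .
\]
If for example $-\psi(s)\sim s\log^2s$ at $0$, then $u_tX(T_\infty^+-t)\Rightarrow\be$, in agreement with $c=1$. Note that $\varphi$ varies slowly in this regime, so a law of large numbers for $\varphi(X(T_\infty^+-t))$ cannot be inverted.
\end{rmk}

\begin{rmk}
We do not treat nonmonotone rate functions. Nor do we characterize attraction to a constant when $v^*/v$ is unbounded. Theorem \ref{thm:1} has no restriction of the latter kind.
\end{rmk}

\section{Proofs}\label{sec:proofs}

We first prove the lemmas and the direct half of Theorem \ref{thm:1}. The converse occupies Sections \ref{ss:identity} to \ref{ss:bounded}, and Theorem \ref{thm:2} is proved last.

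\subsection{Proofs of Lemmas \ref{lem:basic}, \ref{lem:free} and \ref{lem:noise}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
By concavity $A/2\le\hat A\le A$, and $-\psi(s)=\kappa(s)+O(s^2)$. Hence $\kappa(1/x)$ is comparable to $1/b(x)$, and so is $-\psi(1/x)$ for large $x$. The first two bounds follow from the exponential Chebyshev inequality and the strong Markov property. For \eqref{eq:stay}, use $\bP_0(S_u>x)\le u/b(x)$ and apply Doob's inequality to $\xi-S$. Finally, $b(x_n)\kappa(s/x_n)\to\kappa_*(s)$ by dominated convergence, and L\'evy processes converge as soon as their marginals do \citep[Theorem 15.17]{Kal02}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
(i) On $\{\tau_0^-=\infty\}$ the two variables agree for small $t$. For fixed $u$, outside an event whose probability vanishes with $t$, $X(\zeta-t)$ is a function of $(\xi_s)_{s\ge u}$. The tail $\sigma$-field of $\xi$ is trivial by the Hewitt--Savage law. Hence $\bP(\tau_0^-=\infty\mid\xi_s,s\ge u)\to\bP(\tau_0^-=\infty)$ in $L^1$, and (i) follows.

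(ii) Let $T_1<T_2<\cdots$ be the jump times of $S$, with $T_0=0$, and let $\Delta_j$ be the jump sizes. Condition on $\xi-S$, on all sizes, and on all times except $T_j$. Then $T_j$ is uniform on $(T_{j-1},T_{j+1})$. If $\xi'$ is the path without the $j$th jump,
\[
\zeta=\text{const}+\int_{T_{j-1}}^{T_j}\big(\omega(\xi'_u)-\omega(\xi'_u+\Delta_j)\big)du .
\]
Call $j$ good if $(\xi_{T_j-},\xi_{T_j})$ meets the support of $dR$. The right side is a nondecreasing function of $T_j$, and it increases strictly near every continuity point of $\xi'$ that makes $j$ good. So $\bP_y(\zeta=t,\ j\text{ good})=0$.

It remains to see that a good $j$ exists a.s. By the renewal theorem for infinite mean \citep[XI.9]{Fel71}, applied to $\xi$ sampled at Poisson times, the probability that $\xi$ visits $[x-z_0,x+z_0]$ tends to $0$ as $x\to\infty$. An interval of this form that is not visited is crossed by a jump of $S$. Since the support of $dR$ is unbounded, the claim follows.
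\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
As $A$ is concave and varies slowly, $b(z)\bar\Pi_0(z)=zA'(z)/A(z)\to0$. Potter's bounds give $b(\delta z)\le C\delta^{3/4}b(z)$ for $\delta\le1\le z$. Since $b'=(1-b\bar\Pi_0)/A$, integration by parts yields, uniformly in $y\ge x$ as $x\to\infty$,
\begin{equation}\label{eq:mass}
\int_{(x,y]}b\,d\Pi_0=(1+o(1))\log\frac{A(y)}{A(x)}+o(1).
\end{equation}

(i) By \eqref{eq:xiS}, with probability tending to $1$ the following hold for all $u$: if $S_u\ge x/2$ then $|\xi_u-S_u|\le S_u^{2/3}$, and the conditions $u\ge\tau_x^+$ and $S_u>x$ agree unless $|S_u-x|\le2x^{2/3}$. The times at which $|S_u-x|\le2x^{2/3}$ contribute at most $C\omega(xe^{-\eps})b(x^{2/3})$ in mean. At the other times we bound $|\omega(\xi_u)-\omega(S_u)|$ by the variation of $\omega$ within distance $S_u^{2/3}$ of $S_u$. By Fubini's theorem and Lemma \ref{lem:basic}(i), the times at which $S_u\in(y,2y]$ contribute at most $C\omega(ye^{-\eps})b(y^{2/3})\le Cv(ye^{-\eps})y^{-1/4}$ in mean. Now sum over $y=2^jx$.

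(ii) and (iii). For (ii) it suffices to argue along sequences as in (iii), with $v_n=v^*(x_n)$. Suppressing the index $n$, put
\begin{gather*}
f(y):=\frac{v(y)}{v_n\,y}\one(x_n<y\le y_n),\qquad \Delta(y,z):=\int_y^{y+z}f,\\
B(y,z):=|f(y)(y\wedge z)-\Delta(y,z)|+\Delta(y,z)^2,\\
F(y,z):=e^{-ik\Delta(y,z)}-1+ikf(y)(y\wedge z).
\end{gather*}
Then $|F|\le C_kB$. The process $V_u:=\int_0^u(Af)(S_s)ds-\int_{S_0}^{S_u}f$ tends to $D(x_n,y_n)/v_n$. When $S=y$ it has drift $\int f(y)(y\wedge z)\Pi_0(dz)$, and it jumps by $-\Delta(y,z)$ when $S$ jumps by $z$.

The supremum and the variation of $f$ on $[y,\infty)$ are at most $C/(y\vee x_n)$. For $y\ge z$, the first term of $B$ is at most $z$ times the variation of $f$ on $[y,y+z]$, and the second is at most $Cz^2/(y\vee x_n)^2$. For $y<z$ we have $B\le C\log^2(2z/y)$. Lemma \ref{lem:basic}(i), Fubini's theorem and a dyadic decomposition now give, for $L\ge1$,
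\begin{equation}\label{eq:B}
\begin{split}
\bE\int_0^\infty B(S_u,z)\one(S_u\ge Lz)\,du&\le\frac{Cz\,b(z)}{Lz\vee x_n},\\
\bE\int_0^\infty B(S_u,z)\one(S_u<z/L)\,du&\le CL^{-1/2}b(z).
\end{split}
\end{equation}
The second integral vanishes if $z\le x_n/2$. If $z>y_n$, then $B\le C\log^2(2y_n/y)\one(y\le y_n)$, so $\bE\int B(S_u,z)du\le Cb(y_n)$. As $b\bar\Pi_0\to0$, the sizes $z\notin(x_n,y_n]$ contribute $o(1)$ to $\bE\iint B(S_u,z)\,du\,\Pi_0(dz)$. By \eqref{eq:mass} the remaining sizes contribute at most $Cr+o(1)$. This double integral dominates both the mean variation of the predictable part of $V$ and the variance of its martingale part, which proves (ii).

On $[1/L,L]$ the functions $w\mapsto F(zw,z)$ are uniformly bounded and have uniformly bounded variation. By Lemma \ref{lem:basic}, as $z\to\infty$, the time that $S(b(z)\,\cdot)/z$ spends below $w$ converges to $w$, uniformly for $w\le L$, in $L^1$. The bounds \eqref{eq:B}, and the same bounds for Lebesgue measure, control the range $w\notin[1/L,L]$. Hence, uniformly in $z\in(x_n,y_n]$,
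\[
\bE\Big|\int_0^\infty F(S_u,z)\,du-b(z)\int_0^\infty F(zw,z)\,dw\Big|=o(b(z)).
\]
Put $G(y):=\int F(y,z)\Pi_0(dz)$ and
\[
\Psi_n(k):=\int_{(x_n,y_n]}b(z)\Pi_0(dz)\int_0^\infty F(zw,z)\,dw .
\]
We have shown that $\int_0^\infty G(S_u)du-\Psi_n(k)\to0$ in $L^1$, and $\limsup|\Psi_n(k)|\le C_kr$ by \eqref{eq:mass}. The process $\exp(ikV_u-\int_0^uG(S_s)ds)$ is a local martingale with continuous nondecreasing modulus. Stop it when this modulus reaches $\exp(1+\sup_n|\Psi_n(k)|)$, which happens with probability $o(1)$. Optional stopping gives (iii).

(iv) By \eqref{eq:mass}, the sizes $z$ within a fixed factor of $x_n$ or $y_n$ are negligible. Fix a small $w_0$. For the other $z$ and for $w\in[w_0,2w_0]$,
\[
\partial_w\Delta(zw,z)=\frac1{v_n}\Big(\frac{v(z(w+1))}{w+1}-\frac{v(zw)}{w}\Big)
\]
lies between two negative constants. So $\int(1-\cos k\Delta(zw,z))dw$ is bounded away from $0$, and (iv) follows from \eqref{eq:mass}.

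(v) Uniformly for $w\in[1/L,L]$ and $Lx_n<z<y_n/(L+1)$, we have $\Delta(zw,z)=v(z)v_n^{-1}\log(1+1/w)+o(1)$ and $f(zw)(zw\wedge z)=v(z)v_n^{-1}(1\wedge w^{-1})+o(1)$. The substitution $w=1/(e^\ell-1)$ and an integration by parts give
\[
\int_0^\infty\big((1+1/w)^{-s}-1+s(1\wedge w^{-1})\big)dw=s\int_0^\infty\frac{1-e^{-s\ell}}{e^\ell-1}\,d\ell=sH(s).
\]
Thus $\Psi_n(k)=\int_{(x_n,y_n]}\Psi(kv^*(z)/v_n)\,b(z)\Pi_0(dz)+o(1)$. By \eqref{eq:mass}, the image of $b\,d\Pi_0$ on $(x_n,y_n]$ under $z\mapsto\log(A(z)/A(x_n))$ converges to Lebesgue measure on $[0,r]$. Since $v^*$ is monotone, (v) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}: sufficiency and the case of finite mean}

We recall the Dynkin--Lamperti theorem \citep[Theorem III.6]{Ber96}. Let $g(x)$ be the position of the subordinator $S-S_0$ just before it exceeds $x$. Then $g(x)/x$ has a nondegenerate limit law as $x\to\infty$ if and only if $\kappa$ varies regularly at $0$ with an index $\alpha\in(0,1)$, and the limit is Beta$(\alpha,1-\alpha)$.

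\begin{lem}\label{lem:rapid}
Suppose that $R$ varies rapidly. Then $\varphi^{-1}(\zeta)/x\to1$ in $\bP_x$-probability as $x\to\infty$. Moreover, $Z(t)/\varphi^{-1}(t)$ has a nondegenerate limit law if and only if $\bH_1(\alpha)$ holds for some $\alpha\in(0,1)$, and the limit is $Y_{\alpha,0}$.
\end{lem}

\begin{proof}
Here $v(xe^\eps)=o(\varphi(x))$ for every $\eps>0$, and $\varphi(x)=o(v(x))$. Under $\bP_x$, by \eqref{eq:stay}, $\zeta\ge\delta v(xe^\eps)$ with probability close to $1$ if $\delta$ is small. Also, $\xi$ stays above $xe^{-\eps}$ with probability tending to $1$, so $\zeta/v(xe^{-\eps})$ is tight by \eqref{eq:tail}. Hence $\bP_x(\varphi(xe^{2\eps})<\zeta<\varphi(xe^{-2\eps}))\to1$.

Let $x=\varphi^{-1}(t)$ and $y>0$. By \eqref{eq:JZ} and the strong Markov property, up to events of vanishing probability,
\[
\{\xi(\tau^+_{yx})\le xe^{-\eps}\}\subset\{Z(t)>yx\}\subset\{\xi(\tau^+_{yx})\le xe^{\eps}\}.
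\]
Together with \eqref{eq:xiS} this gives
\[
\bP\big(g(xe^{-2\eps})>yxe^{\eps}\big)-o(1)\le\bP(Z(t)>yx)\le\bP\big(g(xe^{2\eps})>yxe^{-\eps}\big)+o(1).
\]
So $Z(t)/x$ converges in law if and only if $g(x)/x$ does, and the limits agree.
\end{proof}

\begin{proof}[Proof that (B) implies \eqref{eq:limit}]
We use Remark \ref{rmk:cond}. The case $\alpha<1$, $c=0$ is Lemma \ref{lem:rapid}.

Let $\alpha<1$ and $c>0$. This is the known case, and we include the short argument. We have $\varphi\sim v/\rho$ and $\kappa_*(s)=\Gamma(2-\alpha)s^\alpha$. By Lemma \ref{lem:basic} and \eqref{eq:tail},
\[
J(x)/\varphi(x)\Longrightarrow J_*:=\rho\int_0^\infty(S^*_u)^{-\alpha-\rho}\one(S_u^*>1)\,du .
\]
The potential density of $S^*$ is $y^{\alpha-1}/(\Gamma(\alpha)\Gamma(2-\alpha))$, and
\[
\int_x^\infty(y-x)^{\alpha-1}y^{-\alpha-j\rho}dy=x^{-j\rho}\,\Gamma(\alpha)\Gamma(j\rho)/\Gamma(\alpha+j\rho).
\]
Kac's moment formula therefore shows that $\bE J_*^n$ is the product in \eqref{eq:mom}. It is at most $C^nn!$, so the moments determine the law. As $\varphi$ has index $-\rho$, \eqref{eq:JZ} gives $Z(t)/\varphi^{-1}(t)\Rightarrow J_*^{1/\rho}$.

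Let $\alpha=1$ and $c>0$. Then $v$ varies slowly, $v\sim v^*$, and $v(x^{(r)})/v(x)\to e^{-r/c}$. By Lemma \ref{lem:noise}(ii),
\begin{equation}\label{eq:Dtail}
\bE|D(x^{(r)},\infty)|\le C\sum_{j\ge0}v^*\big(x^{(r+j\log2)}\big)\le Cv(x^{(r)}).
\end{equation}
Use parts (i), (iii) and (v) of the lemma, and let first $x$ and then $r$ tend to $\infty$. We obtain
\[
\bE\exp\Big(ik\frac{J(x)-\varphi(x)}{v(x)}\Big)\to\exp\int_0^\infty\Psi(ke^{-r/c})\,dr=\exp\Big(c\int_0^{ik}H(s)\,ds\Big)=\bE Y_{1,c}^{ik}.
\]
Since $(\varphi(x)-\varphi(yx))/v(yx)\to\log y$, \eqref{eq:JZ} gives $\bP(Z(\varphi(x))>yx)\to\bP(Y_{1,c}>y)$ at continuity points $y$.
\end{proof}

\begin{lem}\label{lem:det}
Let $A$ vary slowly and $x_n\to\infty$. Suppose that for all $y\in[1,2]$ and all small $\eps>0$,
$\big(J(x_ny)-\varphi(x_ny)\big)/v(x_nye^{-\eps})\to0$ in probability. Then $Z(\varphi(x_n))/x_n\to1$ in probability.
\end{lem}

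\begin{proof}
Write $x=x_n$. Since $\varphi(x)-\varphi(xe^{2\eps})\ge(1-e^{-\eps})v(xe^\eps)$, we have $\bP(J(xe^{2\eps})<\varphi(x))\to1$. Moreover,
\[
J(xe^{-2\eps})\ge J(x)+\omega(xe^{-\eps})\big(\tau^+_{xe^{-\eps}}-\tau^+_{xe^{-2\eps}}\big),
\]
and by Lemma \ref{lem:basic}(ii) the last term is equivalent in probability to $(1-e^{-\eps})v(xe^{-\eps})$. So $\bP(J(xe^{-2\eps})>\varphi(x))\to1$, and \eqref{eq:JZ} concludes.
\end{proof}

\begin{proof}[Proof that (A) fails if $\gamma<\infty$]
Choose $x_n\to\infty$ with $v^*(2x_n)\le2v(2x_n)$. As $v(y)/y$ is nonincreasing, $v^*\le8v$ on $[x_n/2,2x_n]$. Lemma \ref{lem:noise}(i) and (iii), with $y_n=\infty$ and $r=0$, verify the hypothesis of Lemma \ref{lem:det}. Thus $Z(\varphi(x_n))/x_n\to1$, and any limit law is degenerate.
\end{proof}

\subsection{An identity satisfied by every scaling limit}\label{ss:identity}

From now on we assume that $\gamma=\infty$ and that $Z(t)/a(t)\Rightarrow Y$. Put $W:=\log Y$, and let $\cW$ be the support of its law.

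By Lemma \ref{lem:free}(ii) and the strong Markov property at jump times, $\zeta-t$ is a.s. not a jump time of $X$. So $Z$ is stochastically continuous. The equation $\bE\arctan\log(Z(t)/\tilde a(t))=\bE\arctan W$ therefore defines a continuous nonincreasing function $\tilde a$ on $(0,\infty)$, with $\tilde a\sim a$ at $0$ and $\tilde a(0+)=\infty$. We replace $a$ by $\tilde a$.

Let $\sm$ be the image of Lebesgue measure under $a$. Call a sequence $x_n\to\infty$ \emph{moderate} if $R(x_ny)/R(x_n)$ is bounded away from $0$ and $\infty$ for each $y>0$.

\begin{lem}\label{lem:apriori}
The following hold as $x\to\infty$.
\begin{enumerate}[(i)]
\item $a(J(x))/x\Rightarrow1/Y$. The variables $\xi(\tau_x^+)/x$ under $\bP$, and $\log(a(\zeta)/x)$ under $\bP_x$, are tight.
\item There is $L$ with $\liminf b(Lx)/b(x)\ge2$. Hence $\varphi$ is finite, Lemma \ref{lem:basic}(ii) applies to every $A_*\in\cA$, and every limit $S^*$ is strictly increasing.
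\item For $w\in\cW$ and $\eps>0$, $\sm[x,2x]\le Cb(x)\omega(xe^{w-\eps})$. For some $L$, $v(x)\le C\,\sm[x/L,Lx]$.
\item If $Y$ is unbounded, then $R(2x)=O(R(x))$. If $Y$ is nonconstant and $A(x_n\,\cdot)/A(x_n)\to1$, then $(x_n)$ is moderate.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The convergence follows from \eqref{eq:JZ}, because $a$ is monotone and takes all large values. If $\xi(\tau_x^+)>L^2x$, then $Z$ avoids $(x,L^2x]$. Looking at $Z(t)$ with $a(t)=Lx$ gives the first tightness. By the strong Markov property and monotonicity in the starting point, for $x'\le x$ and every $z$,
\begin{equation}\label{eq:compare}
\begin{split}
\bP(a(J(x))<z)&\le\bP_x(a(\zeta)<z),\\
\bP(\xi(\tau^+_{x'})\le x)\,\bP_x(a(\zeta)<z)&\le\bP(a(J(x'))<z).
\end{split}
\end{equation}
This gives the second tightness.

(ii) Separate the jumps larger than $(L+1)x$ from the rest of $\xi$. By \eqref{eq:stay} there is $\delta>0$ such that, for all $L\ge1$ and large $x$,
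\begin{equation}\label{eq:over}
\bP(\xi(\tau_x^+)>Lx)\ge\tfrac12\big(1-e^{-\delta b(x)\bar\Pi_0((L+1)x)}\big).
\end{equation}
Hence $\limsup_xb(x)\bar\Pi_0(Lx)\to0$ as $L\to\infty$. Since $A(Lx)/A(x)=1+b(x)\int_1^L\bar\Pi_0(xy)dy$ and $b\bar\Pi_0\le1$, there is $L$ with $\limsup A(Lx)/A(x)\le L/2$. It follows that $A_*(y)/y$ tends to $0$ at $\infty$ and to $\infty$ at $0$. The latter means that $S^*$ is not compound Poisson.

(iii) If $a(t)\in[x,2x]$, then $X(\zeta-t)\in[xe^{w-\eps},2xe^{w+\eps}]$ with probability bounded away from $0$. The mean time that $X$ spends in this interval is at most $Cb(x)\omega(xe^{w-\eps})$. Integration over $t$ gives the first bound.

By (i) and \eqref{eq:stay} there are $L'$ and $\delta$ such that $\tau_x^+-\tau^+_{x/L'}\ge\delta b(x)$ with probability at least $1/2$. On this event $J(x/L')-J(x)\ge\delta v(x)$. For large $L$, both $a(J(x/L'))$ and $a(J(x))$ lie in $[x/L,Lx]$ with probability more than $1/2$. The two events meet, which gives the second bound.

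(iv) For unbounded $Y$, combine the two bounds in (iii) with a large $w$.

Now let $A(x_n\,\cdot)/A(x_n)\to1$, and fix $w<w'$ in $\cW$ and a small $\eps$. The variables $\Theta_n^\delta:=\log(a(J(x_ne^{-\delta}))/x_n)$ satisfy $\Theta_n^\delta\le\Theta_n^0$ and $\Theta_n^\delta\Rightarrow-W-\delta$. So $\bE(\arctan\Theta_n^0-\arctan\Theta_n^\delta)\le\delta+o(1)$. For small $\delta$ it follows that both variables lie within $\eps$ of $-w$ with probability bounded away from $0$. On the other hand $J(x_ne^{-\delta})-J(x_n)\ge\frac12(1-e^{-\delta})v(x_n)$ with probability tending to $1$. Hence, using (iii),
\[
v(x_n)\le C\,\sm[x_ne^{-w-\eps},x_ne^{-w+\eps}]\le Cb(x_n)\,\omega(x_ne^{w'-w-2\eps}).
\]
The same applies to $(x_ny)$ for each $y>0$, so $(x_n)$ is moderate.
\end{proof}

For a limit subordinator $S^*$, let $U_*$ be its potential measure and let $O_y$ be its position at first passage above $y$. We take $S^*$ independent of $Y$.

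\begin{prop}\label{prop:key}
Let $(x_n)$ be moderate, and choose $t_n$ with $a(t_n)=x_n$. Along a subsequence, $A(x_n\,\cdot)/A(x_n)\to A_*$, $R(x_n\,\cdot)/R(x_n)\to R_*$ at continuity points, and there is a Borel function $q:(0,\infty)\to(0,\infty)$ with the following properties.
\begin{enumerate}[(a)]
\item $\sm(x_n\,dz)/v(x_n)\to dz/(zq(z))$ vaguely on $(0,\infty)$. With $\vartheta(y):=\int_y^1dz/(zq(z))$, we have $(J(x_ny)-t_n)/v(x_n)\Rightarrow\vartheta(y/Y)$ for all $y>0$.
\item $U_*$ has density $u_*(y)=N(y)R_*(y)/y$, where $N(y):=\bE[1/q(y/Y)]$.
\item For a.e. $y$ and all Borel $\theta\ge0$,
\begin{equation}\label{eq:key}
\bE\big[q(y/Y)\,\theta(y/Y)\big]=\bE\big[\theta(O_y/Y)/N(O_y)\big].
\end{equation}
\item If $A_*\equiv1$, then $v_*(y):=y/R_*(y)$ satisfies $v_*(ze^w)=1/q(z)$ for a.e. $z$, for every $w\in\cW$.
\item If $A_*\not\equiv1$, then $q$ can be chosen nondecreasing.
\end{enumerate}
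\end{prop}

\begin{proof}
\emph{Passage to the limit.} Put $v_n:=v(x_n)$, $\zeta_n:=(\zeta-t_n)/v_n$ and $a_n(t):=a(t_n+v_nt)/x_n$, with $a=\infty$ on $(-\infty,0]$. By Lemma \ref{lem:apriori}(iii), $\sm[x_n/L,Lx_n]=O(v_n)$ for each $L$. So $\zeta_n$ is tight under $\bP_{x_ny}$, by Lemma \ref{lem:apriori}(i).

By monotonicity and Helly's theorem we can pass to a subsequence along which $A_*$ and $R_*$ exist and two further limits hold. First, $a_n\to a_*$ at the continuity points of a nonincreasing function $a_*:\mathbb R\to[0,\infty]$. Second, for $y$ outside a countable set and $y_n\to y$, the law of $\zeta_n$ under $\bP_{x_ny_n}$ converges to a probability $K(y,\cdot)$. Let $I$ be the interior of $\{0<a_*<\infty\}$, and put $\nu(dy):=U_*(dy)/R_*(y)$.

As $S^*$ is strictly increasing, $U_*$ has no atoms. We rescale \eqref{eq:rev}, take $\theta$ and $\chi$ continuous with compact support, and let $n\to\infty$, using Lemma \ref{lem:basic}(i) for domination. This gives
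\begin{equation}\label{eq:lim1}
\nu(dy)K(y,dt)=\one_I(t)\,\bP(a_*(t)Y\in dy)\,dt .
\end{equation}
Let $\Pi_*$ be the L\'evy measure of $S^*$. On $(y,\infty)$ the law of $O_y$ is absolutely continuous with respect to $U_**\Pi_*$, so it has no atom there. Hence, for all but countably many $y$, $(J(x_ny)-t_n)/v_n$ converges in law to a variable $J_*(y)$ with law $\bE K(O_y,\cdot)$. By \eqref{eq:JZ},
\begin{equation}\label{eq:lim2}
\bP(J_*(y)>t)=\bP(a_*(t)Y>y)\quad\text{for a.e. }(y,t).
\end{equation}

\emph{Proof of (a)--(c).} Let $\Lambda:=\int_0^\infty\bP(O_y\in\cdot)\,dy/y$ and $d_*:=A_*(0+)$. The compensation formula gives
\[
\int\chi\,d\Lambda=\int U_*(dy)\Big(d_*\frac{\chi(y)}y+\int\chi(y+z)\log\frac{y+z}y\,\Pi_*(dz)\Big).
\]
So $\Lambda$ is equivalent to $U_**(d_*\delta_0+z\Pi_*(dz))$. This measure has Laplace transform $\kappa_*'/\kappa_*$, so it equals $z\int_0^\infty\bP(S_u^*\in dz)\,du/u$, which is equivalent to $U_*$. Thus $\Lambda$ and $\nu$ are equivalent, and so are $\Lambda K$ and $\nu K$.

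By \eqref{eq:lim1}, $\nu K$ is Lebesgue measure on $I$. Integrating \eqref{eq:lim2} against $dy/y$ shows that $\Lambda K=-d\log a_*$ on $I$. Hence $a_*$ is locally absolutely continuous on $I$, with a.e. negative derivative. Moreover $J_*(y)\in I$ a.s. for a.e. $y$, so \eqref{eq:lim2} forces $a_*$ to map $I$ onto $(0,\infty)$. Define $q$ by $a_*'=-a_*q(a_*)$. Since $a_*(0)=1$, the inverse of $a_*$ is $\vartheta$, and (a) follows.

After the substitution $z=a_*(t)$, \eqref{eq:lim1} reads
\[
\nu(dy)\int K(y,dt)\,\theta(a_*(t))=\bE\big[(\theta/q)(y/Y)\big]\,dy/y .
\]
Taking $\theta=1$ gives (b). Then $\int K(y,dt)(q\theta)(a_*(t))=\bE\theta(y/Y)/N(y)$ for $\nu$-a.e. $y$. Evaluate this at $O_y$ and use that $a_*(J_*(y))$ has the law of $y/Y$. This proves (c).

\emph{Proof of (d).} Here $O_y=y$ and $u_*=1$, so $N=v_*$ a.e. By \eqref{eq:key}, $q(y/Y)v_*(y)=1$ a.s. for a.e. $y$. The assertion thus holds for almost every $w$ under the law of $W$. It extends to $\cW$ because translation is continuous in $L^1_{\rm loc}$.

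\emph{Proof of (e).} Let $\nu_0$ be the mean occupation measure of $X$. For a bounded $\theta$ with compact support in $(0,\infty)$ and $h\ge0$, put $F_h(y):=\bE_y\theta(\zeta-h)$. Then $F_h(y)=\bE_y[F_0(X(h));h<\zeta]$, so
\[
\int|F_h|\,d\nu_0\le\int|F_0|\,d\nu_0 .
\]
We rescale this inequality and let $n\to\infty$. By \eqref{eq:rev} applied to $|\theta|$, the region $y\notin[x_n/L,Lx_n]$ contributes little when $L$ is large. Let $\pi_t$ be the law of $a_*(t)Y$ and let $\|\cdot\|$ be the total variation norm. In view of \eqref{eq:lim1} we obtain
\[
\Big\|\int\theta(t-h)\pi_t\,dt\Big\|\le\Big\|\int\theta(t)\pi_t\,dt\Big\|
\]
whenever $\theta$ and $\theta(\cdot-h)$ are continuous with compact support in $I$.

On $\{O_y>y\}$ the variable $O_y$ has a density, by (b). So \eqref{eq:key} shows that the law of $W$ has a nonzero absolutely continuous part. Let $p$ be its density and $p_s$ the mass of the singular part. The function $\mathsf d(x):=\int|p(w)-p(w+x)|dw$ is continuous and vanishes only at $0$. The distance between the laws of $W$ and $W+x$ is at most $\mathsf d(x)+2p_s$. Equality holds for a.e. $x$, because a singular measure is orthogonal to almost all of its translates.

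Put $x_\eps(t):=\log a_*(t)-\log a_*(t+\eps)$ and let $t_1<t_2$. Let $\theta$ approximate $\delta_{t_1}-\delta_{t_1+\eps}$ and take $h=t_2-t_1$. Lower semicontinuity on the left and convexity on the right give
\begin{equation}\label{eq:contr}
\mathsf d(x_\eps(t_2))\le\mathsf d(x_\eps(t_1)),
\end{equation}
provided that $x_\eps(t_2)$ lies outside a fixed null set.

Suppose that $|(\log a_*)'(t_1)|<c_1<c_2<|(\log a_*)'(t_2)|$ at two points of differentiability $t_1<t_2$. For every small $\eps$ the continuous function $x_\eps$ then crosses $[c_1\eps,c_2\eps]$ upwards. Applying \eqref{eq:contr} at first hitting times shows that $\mathsf d$ is nonincreasing on this interval. So $\mathsf d$ is nonincreasing on a right neighbourhood of $0$, which is absurd. Hence $q\circ a_*$ is nonincreasing outside a null set, and (e) follows.
\end{proof}

In the next three subsections $Y$ is nonconstant, and we prove (B).

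\subsection{Proof of Theorem \ref{thm:1}: necessity when $A$ varies slowly}

Every sequence is now moderate, and Proposition \ref{prop:key}(d) applies. Each limit $s\mapsto v_*(e^s)$ has all elements of $\cW-\cW$ as periods. Let $\bar v_*$ be its mean. Then $\vartheta(e^{-w})-\vartheta(e^{-w'})=\bar v_*(w-w')$ for $w,w'\in\cW$.

Fix a positive $\delta\in\cW-\cW$ and put $\bar v(x):=(\varphi(x)-\varphi(xe^\delta))/\delta$. Along the subsequences of the proposition, $\bar v(x_ny)/v(x_n)\to\bar v_*$ for all $y$. So $\bar v$ varies slowly and is comparable to $v$, and $(J(x_n)-t_n)/\bar v(x_n)$ converges in law to $W$ plus a constant. The same limit holds for $\zeta$ under $\bP_{x_n'}$ when $x_n'\sim x_n$. This follows by comparison with $J(x_ne^{\pm\eps})$, since $\xi(\tau_x^+)/x\to1$ in probability.

Put $M(k):=|\bE e^{ikW}|$. For $x_n\le y_n<\infty$ and $v_n:=\bar v(x_n)\vee\bar v(y_n)$, the strong Markov property at $\tau^+_{y_n}$ now gives
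\begin{equation}\label{eq:split}
M\Big(\frac{k\bar v(x_n)}{v_n}\Big)=\big|\bE e^{ik(J(x_n)-J(y_n))/v_n}\big|\,M\Big(\frac{k\bar v(y_n)}{v_n}\Big)+o(1).
\end{equation}
If $M(\lambda k)\le M(k)$ for all $k$ and some $\lambda\in[0,1)$, then iteration gives $M\equiv1$, which is excluded. Hence $\limsup\bar v(y_n)/\bar v(x_n)\le1$. That is, $\bar v(x)\sim\sup_{y\ge x}\bar v(y)$, and in particular $v^*=O(\bar v)$.

Given $x_n\to\infty$, pass to a subsequence such that $\bar v(x_n^{(r)})/\bar v(x_n)\to\lambda(r)$ for all $r\ge0$, with $\lambda$ nonincreasing. By \eqref{eq:split} and Lemma \ref{lem:noise}(i) and (iii), with $y_n=x_n^{(r)}$,
\[
M(k)=M(k\lambda(r))\,e^{\operatorname{Re}\Psi_n(k)}+o(1).
\]
Letting $r\to0$ gives $M(k)=M(k\lambda(0+))$, so $\lambda(0+)=1$. Lemma \ref{lem:noise}(iv) then applies for small $r$ and shows that $M(k)<1$ for all $k\ne0$. Thus $\cW-\cW$ generates a dense subgroup of $\mathbb R$. Every $v_*$ is therefore constant, and $v\sim\bar v$.

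Now Lemma \ref{lem:noise}(v) gives
\begin{equation}\label{eq:M}
M(k)=M(k\lambda(r))\exp\Big(-\int_0^r\sum_{j\ge1}\frac{k^2\lambda(s)^2}{j^2+k^2\lambda(s)^2}\,ds\Big).
\end{equation}
As $M>0$ near $0$, the number $c:=2\int_0^\infty\lambda^2$ is finite, and it is positive. Letting $r\to\infty$ we find that $-\log M(k)\sim\pi^2ck^2/12$ as $k\to0$, so $c$ depends only on the law of $Y$. Comparing the terms of order $k^2$ in \eqref{eq:M} gives $c\lambda(r)^2=2\int_r^\infty\lambda^2$, whence $\lambda(r)=e^{-r/c}$. So $v\circ A^{-1}$ varies regularly with index $-1/c$, and $\bH_1(1)$ and $\bH_2(c)$ hold. \qed

\subsection{Proof of Theorem \ref{thm:1}: necessity for unbounded $Y$}

Suppose that $A$ does not vary slowly and that $Y$ is unbounded. We shall use the following theorem of \cite{Den60}. Let $\Xi$ be a real random variable with a density, and let $h\ge0$ be a continuous function with $h(s)=\bE h(s+\Xi)$ for all $s$. Then $h$ is a nonnegative combination of the functions $e^{-\delta s}$ with $\bE e^{-\delta\Xi}=1$. By convexity at most one such $\delta$ is nonzero.

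By Lemma \ref{lem:apriori}(iv) every sequence is moderate. In Steps 1 to 5 we fix a limit as in Proposition \ref{prop:key} with $A_*\not\equiv1$, and we take $q$ nondecreasing.

\medskip\noindent\emph{Step 1: uniform bounds.}
Put $v_*(y):=y/(A_*(y)R_*(y))$. By Lemma \ref{lem:apriori}(iii) and (iv), $R_*(2y)\le CR_*(y)$, and $\int_{y/L}^{Ly}dz/(zq(z))$ is comparable to $v_*(y)$, uniformly in $y>0$. As $q$ is monotone, $1/q$ is comparable to $v_*$. The function $N$ is finite and nonincreasing, and $N\ge v_*/C$. It also follows that there is $p_0$ such that $f(yz)\le Cz^{p_0}f(y)$ for all $y>0$ and $z\ge1$, for each of $f=q$, $1/N$ and $R_*$. Finally, the family $(O_y/y)_{y>0}$ is tight by Lemma \ref{lem:apriori}(i).

\medskip\noindent\emph{Step 2: $\bE Y^k<\infty$ for all $k>0$.}
Suppose that $\bE Y^k=\infty$, where we may take $k\ge p_0$. Use \eqref{eq:key} with $\theta(z)=(L\wedge y/z)^k$. Since $O_y\ge y$,
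\[
\frac{\bE[q(y/Y)(Y\wedge L)^k]}{\bE(Y\wedge L)^k}\ge\frac{\bE(y/O_y)^k}{N(y)} .
\]
As $L\to\infty$ the left side tends to $q(0+)$. Hence
\begin{equation}\label{eq:q0}
q(0+)N(y)\ge\bE(y/O_y)^k\ge1/C\quad\text{for a.e. }y .
\end{equation}
Since $N(y)\to1/q(\infty)$ as $y\to\infty$, we get $q(\infty)<\infty$. Next take $\theta(z)=\arctan(y/z)$:
\[
\bE[q(y/Y)\arctan Y]=\bE[\arctan(Yy/O_y)/N(O_y)].
\]
Letting $y\to\infty$ outside a null set shows that $y/O_y\to1$ in probability. Then \eqref{eq:q0} gives $q(0+)\ge q(\infty)$, so $q$ is constant. The last display now gives $O_y=y$ a.s. for a.e. $y$. This contradicts $A_*\not\equiv1$.

\medskip\noindent\emph{Step 3: high moments.}
Let $\bE^{(k)}$ denote expectation with the weight $Y^k/\bE Y^k$. With $\theta(z)=(y/z)^k$, \eqref{eq:key} becomes
\begin{equation}\label{eq:tilt}
\bE^{(k)}q(y/Y)=\bE\big[(y/O_y)^k/N(O_y)\big]=:Q(k,y).
\end{equation}
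We estimate both sides as $k=e^\ell\to\infty$. Fix $\eps>0$. All error terms below are uniform in $y$.

Let $k':=k+\sqrt k$ and $w(\ell):=k^{-1/2}\log(\bE Y^{k'}/\bE Y^k)$. The function $w$ is nondecreasing by convexity, and it depends only on the law of $Y$. By definition,
\[
\bE^{(k)}(Ye^{-w(\ell)})^{\sqrt k}=\bE^{(k')}(Ye^{-w(\ell)})^{-\sqrt k}=1 .
\]
Markov's inequality, the monotonicity of $q$ and Step 1 therefore give
\begin{equation}\label{eq:left}
Q(k,y)\ge(1-o(1))\,q(ye^{-w(\ell)-\eps}),\qquad Q(k',y)\le(1+o(1))\,q(ye^{-w(\ell)+\eps}).
\end{equation}

For the right side of \eqref{eq:tilt}, the strong Markov property gives
\[
\bE e^{-k(O_y-y)/y}=\kappa_*(k/y)\int_0^\infty e^{-kz/y}u_*(y+z)\,dz .
\]
We have $(y/O_y)^k\ge e^{-k(O_y-y)/y}$, and the two are asymptotically equal on $\{O_y\le y(1+k^{-2/3})\}$. The complementary event contributes at most $Ce^{-k^{1/3}/2}/N(y)$ to $Q(k,y)$. This is negligible compared with
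\[
Q_0(k,y):=R_*(y)\kappa_*(k/y)/k,
\]
because $\kappa_*(k/y)\ge A_*(y)/(2y)$ and hence $Q_0(k,y)\ge1/(CkN(y))$. Inserting $u_*(y)=N(y)R_*(y)/y$ and using Step 1, we obtain
\begin{equation}\label{eq:right}
\Big|\log\frac{Q(k,y)}{Q_0(k,y)}\Big|\le\log\frac{N(y)}{N(ye^\eps)}+\log\frac{R_*(ye^\eps)}{R_*(y)}+o(1).
\end{equation}

Put
\[
\fq(s):=\log q(e^s),\qquad\fr(s):=\log R_*(e^s)-s,\qquad\fa(s):=\log\hat A_*(e^s).
\]
Then $\log Q_0(k,e^s)=\fr(s)+\fa(s-\ell)$. The function $\fa$ is nondecreasing, nonconstant and $1$-Lipschitz, so replacing $k$ by $k'$ changes this expression by $o(1)$. In the variable $s$, the logarithms of $q$, $N$ and $R_*$ are monotone and have bounded increments over unit intervals. So their oscillations over $[s-\eps,s+\eps]$ have integral at most $C\eps$ over any unit interval of $s$. As $\eps$ is arbitrary, \eqref{eq:left} and \eqref{eq:right} yield
\begin{equation}\label{eq:pex}
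\sup_{s_0\in\mathbb R}\int_{s_0}^{s_0+1}\big|\fq(s-w(\ell))-\fr(s)-\fa(s-\ell)\big|\,ds\longrightarrow0\quad\text{as }\ell\to\infty .
\end{equation}

\medskip\noindent\emph{Step 4: the functional equation.}
In this step we convolve $\fq$, $\fr$ and $\fa$ with one smooth compactly supported probability density, and keep the same notation. The functions then have bounded first and second derivatives, and the convergence in \eqref{eq:pex} is uniform in $s$. Both $\fq$ and $\fa$ are nondecreasing and nonconstant; for $\fq$ see the end of Step 2.

For $f=\fq$ or $\fa$, put $\Delta_f(h):=\sup_s(f(s+h)-f(s))$. This function is nondecreasing, and $\Delta_f(h)\sim h\sup f'$ as $h\to0+$. Subtracting \eqref{eq:pex} at $\ell$ and $\ell+h$ eliminates $\fr$ and gives
\[
\Delta_\fq\big(w(\ell+h)-w(\ell)\big)\to\Delta_\fa(h).
\]
Let $c:=\sup\fa'/\sup\fq'\in(0,\infty)$. The upper and lower limits of $w(\ell+h)-w(\ell)$ are then $ch+o(h)$ as $h\to0+$. Adding increments, we conclude that $w(\ell+h)-w(\ell)\to ch$ for every $h$. In particular $c$ depends only on the law of $Y$.

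Now compare \eqref{eq:pex} at $(s,\ell)$ and at $(s+ch,\ell+h)$. This eliminates $\fq$: uniformly in $s$,
\[
\big[\fr(s+ch)-\fr(s)\big]+\big[\fa(s-\ell+(c-1)h)-\fa(s-\ell)\big]\to0 .
\]
The second bracket is a function of $s-\ell$, so its limit as $\ell\to\infty$ cannot depend on $s$. Hence the first bracket is constant in $s$, and by uniformity so is the second. Thus $\fr$ is affine. If $c\ne1$, then $\fa$ is affine and $c\,\fr'=(1-c)\fa'$. If $c=1$, then $\fr$ is constant. As the density was arbitrary, these conclusions hold for the original functions.

\medskip\noindent\emph{Step 5: the case $c=1$.}
Here $R_*(y)=y$. By \eqref{eq:pex}, $\fq(\cdot+\ell-w(\ell))\to\fa$ in $L^1_{\rm loc}$. As $\fq$ is monotone and $\fa$ is nonconstant, $\ell-w(\ell)$ stays bounded. So $q=\hat A_*(\cdot/z_1)$ for some $z_1>0$. The Laplace transform of $u_*$ is $1/\kappa_*$, which means that $1/\hat A_*(y)=\bE u_*(y\be)$. By Proposition \ref{prop:key}(b),
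\[
u_*(y)=N(y)=\bE\big[1/\hat A_*(y/(z_1Y))\big]=\bE\,u_*\big(y\be/(z_1Y)\big).
\]
Deny's theorem gives $u_*(y)=c_1+c_2y^{-\delta}$ with $c_1,c_2\ge0$. Since $u_*$ is nonincreasing, nonconstant and integrable at $0$, we have $c_2>0$ and $0<\delta<1$. Therefore $1/\hat A_*(y)=c_1+c_2\Gamma(1-\delta)y^{-\delta}$.

\medskip\noindent\emph{Step 6: conclusion.}
Let $\iota_*(y):=y\hat A_*'(y)/\hat A_*(y)$. By Steps 4 and 5, every limit is of one of three kinds:
\begin{enumerate}[(1)]
\item $\iota_*\equiv0$;
\item $\iota_*'<0$ everywhere;
\item $A_*(y)=y^{1-\alpha}$ and $R_*(y)=y^{\alpha+\rho}$, with $0<\alpha<1$ and $\rho=(1-\alpha)/c$.
\end{enumerate}
In case (3), \eqref{eq:pex} shows that $q(z)=Cz^\rho$. By scaling, \eqref{eq:key} with $\theta(z)=z^{p-\rho}$ reads
\[
\bE Y^{-p}=C\,\bE Y^{\rho-p}\,\bE O_1^p .
\]
For an $\alpha$-stable subordinator, $\bE O_1^p<\infty$ if and only if $p<\alpha$. By Step 2 and induction, $\bE Y^{-p}<\infty$ if and only if $p<\alpha$. So at most one value of $\alpha$ occurs in (3).

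Let $\iota(x):=x\hat A'(x)/\hat A(x)\in[0,1]$. If $A(x_n\,\cdot)/A(x_n)\to A_*$, then $\iota(x_n\,\cdot)\to\iota_*$ together with its derivative. Suppose that $\iota$ has no limit at $\infty$. Choose $i$ strictly between its lower and upper limits and different from $1-\alpha$. There are $x_n\to\infty$ with $\iota(x_n)=i$ and $\iota'(x_n)\ge0$. A limit along this sequence is of none of the three kinds, a contradiction.

Hence $\iota$ converges. Its limit is positive because $A$ does not vary slowly. So all limits are of kind (3), with the same $\alpha$. Thus $A$ and $R$ vary regularly with indices $1-\alpha$ and $\alpha+\rho$, and $\bH_1(\alpha)$ and $\bH_2(c)$ hold. \qed

\subsection{Proof of Theorem \ref{thm:1}: necessity for bounded $Y$}\label{ss:bounded}

Suppose that $A$ does not vary slowly and that $Y$ is bounded. Multiplying $a$ by a constant, we may assume that $\max\cW=0$. We shall show that $R$ varies rapidly.

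For $x'=xe^{-\eps/2}$, the probability $\bP(\xi(\tau^+_{x'})\le x)$ is bounded away from $0$, as one sees from $Z(t)$ with $a(t)=xe^{-\eps/4}$. So \eqref{eq:compare} and Lemma \ref{lem:apriori}(i) give, for $\eps>0$,
\begin{equation}\label{eq:edge}
\bP_x(a(\zeta)<xe^{-\eps})\to0,\qquad\liminf_{x\to\infty}\bP_x(a(\zeta)<xe^{\eps})>0 .
\end{equation}

Let $A(x_n\,\cdot)/A(x_n)\to A_*$, let $0<y'<y<z<z'$, and let $uA_*(0+)<z-y$. We claim that for large $n$,
\begin{equation}\label{eq:slow}
\sm[x_ny',x_nz']\ge u\,b(x_n)\,\omega(x_nz).
\end{equation}
Indeed, $\bP(S_u^*<z-y)>0$. By \eqref{eq:edge}, the following event therefore has $\bP_{x_ny}$-probability bounded away from $0$: $\xi$ stays below $x_nz$ until time $ub(x_n)$, and the time $\zeta'$ then remaining before explosion satisfies $a(\zeta')<x_nz'$. Also, $a(\zeta)\ge x_ny'$ with probability tending to $1$. On the intersection of these events $\zeta-\zeta'$ lies between the two sides of \eqref{eq:slow}.

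Next we show that
\begin{equation}\label{eq:drift}
A_j\in\cA\ \text{ and }\ A_j\to1\quad\text{imply}\quad A_j(0+)\to1 .
\end{equation}
Otherwise we may assume that $A_j(0+)<d<1$ for all $j$. A diagonal argument gives a sequence with $A(x_n\,\cdot)/A(x_n)\to1$ along which \eqref{eq:slow} eventually holds with $u=(z-y)/d$, for every choice of rational $y',y,z,z'$. This sequence is moderate. By Proposition \ref{prop:key}(a), and (d) with $w=0$, the measures $\sm(x_n\,ds)/v(x_n)$ converge to $ds/R_*(s)$ along a subsequence. Hence
\[
\int_{y'}^{z'}\frac{ds}{R_*(s)}\ge\frac{z-y}{d\,R_*(z+)} .
\]
This fails on short intervals around a continuity point of $R_*$, and \eqref{eq:drift} is proved.

We now show that the constant function $1$ is not in $\cA$. Put $G(x):=1-\int_0^1A(xy)dy/A(x)$, and define $G_*$ from $A_*$ in the same way. By concavity, $G_*(1)=0$ only if $A_*\equiv1$, so $\limsup G>0$. By \eqref{eq:drift} and compactness there is $\eps\in(0,\limsup G)$ such that $G_*(1)\le\eps$ implies $A_*(0+)\ge1/2$.

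Suppose that $1\in\cA$. As $G$ is continuous, there are $x_n<x_n'$ tending to $\infty$ with $G(x_n)=\eps$, $G\le\eps$ on $[x_n,x_n']$ and $G(x_n')\to0$. Necessarily $x_n'/x_n\to\infty$. A limit $A_*$ along $(x_n)$ has $G_*(1)=\eps$ and $G_*\le\eps$ on $[1,\infty)$. Applying the choice of $\eps$ to the rescalings of $A_*$ gives $A_*(0+)/A_*(y)\ge1/2$ for $y\ge1$. So $A_*$ is bounded, and its rescalings tend to $1$ as $y\to\infty$. Now \eqref{eq:drift} gives $A_*(0+)=A_*(\infty)$, which contradicts $G_*(1)=\eps$.

If some $A_*\in\cA$ had $A_*(0+)>0$, its rescalings would tend to $1$ as $y\to0$. Hence $A_*(0+)=0$ for all $A_*\in\cA$, and $u$ in \eqref{eq:slow} is arbitrary. Take $y'=1$ and $z'=2$, and compare with Lemma \ref{lem:apriori}(iii) for $w=0$. We get $\omega(xz)/\omega(xe^{-\eps})\to0$ for all $z>1$ and $\eps>0$. Thus $R$ varies rapidly.

By \eqref{eq:edge} and the first part of Lemma \ref{lem:rapid}, $a\sim\varphi^{-1}$. The second part of that lemma gives $\bH_1(\alpha)$ with $0<\alpha<1$, and $\bH_2(0)$ holds by Remark \ref{rmk:cond}.

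This completes the proof that (A) implies (B). The last assertion of Theorem \ref{thm:1} follows by convergence of types. \qed

\subsection{Proofs of Theorem \ref{thm:2} and Corollary \ref{cor:poly}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(a) If $Y=1$, the proof of Lemma \ref{lem:apriori}(i) gives $\xi(\tau_x^+)/x\to1$ in probability. By \eqref{eq:over}, $b(x)\bar\Pi_0(3x)\to0$. So $xA'(x)/A(x)\to0$, and $A$ varies slowly.

(b) By (a) we may assume that $A$ varies slowly. The expression in $\bH_2$ equals $\int_0^\infty v(x^{(r)})dr/v(x)$. Since $v^*=O(v)$, the condition $\bH_2(0)$ is equivalent to
\begin{equation}\label{eq:c0}
v(x^{(r)})/v(x)\to0\quad\text{for every }r>0 .
\end{equation}
If \eqref{eq:c0} holds, then so does \eqref{eq:Dtail}. Together with Lemma \ref{lem:noise}(iii) for small $r$, this gives $D(x,\infty)/v(x)\to0$ in probability. Lemmas \ref{lem:noise}(i) and \ref{lem:det} then give $Z(t)/\varphi^{-1}(t)\to1$.

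Conversely, let $Y=1$ and suppose that \eqref{eq:c0} fails along $(x_n)$ for some $r$. Then $v$ is comparable to $v(x_n)$ on $[x_n,x_n^{(r)}]$. Let $x$ be either of the points $x_n^{(r/3)}$ and $x_n^{(2r/3)}$. For small $\delta$, $\sm[xe^{-\delta},xe^\delta]$ is at most $1+o(1)$ times the mean time that $X$ spends in $[xe^{-2\delta},xe^{2\delta}]$. By Lemma \ref{lem:basic} this is eventually at most $C\delta v(x_n)$. Since $a(J(x))/x\to1$, it follows that $J(x)$ is within $o(v(x_n))$ of a constant, in probability. By Lemma \ref{lem:noise}(i) the same is true of $D(x_n^{(r/3)},x_n^{(2r/3)})$, which contradicts Lemma \ref{lem:noise}(iv).

(c) Almost sure convergence implies attraction. So $a$ may be taken continuous, and then $\xi_u/\xi_{u-}\to1$ a.s. on the event of explosion. But $\int^\infty\bar\Pi_0(y)dy/A(y)=\int^\infty dA/A=\infty$. By Lemma \ref{lem:apriori}(ii) and the test of Erickson and Maller, $\int^\infty\bar\Pi_0(\xi_u)du=\infty$ a.s. By the conditional Borel--Cantelli lemma, $\xi$ makes jumps that at least double it at arbitrarily large times. This is a contradiction.
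\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
By Theorems \ref{thm:1} and \ref{thm:2}(a), attraction requires $\bH_1(\alpha)$ for some $\alpha\in(0,1]$. If $\alpha<1$, the limit cannot be constant, and by Remark \ref{rmk:cond} condition (B) holds exactly when $\beta>\alpha$. If $\alpha=1$, then $\bH_0$ requires $\beta\ge1$. For $\beta=1$ we have $v=1/A$, so $\bH_2(1)$ holds and Theorem \ref{thm:1} applies. For $\beta>1$, the function $v$ is decreasing and has negative index, while $dA/A=o(dy/y)$. So $\bH_2(0)$ holds and Theorem \ref{thm:2}(b) applies.
\end{proof}

\end{document}
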